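\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newcommand\D{\mathcal D}
\newcommand\X{\mathcal X}
\newcommand\B{\mathcal B}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\I{\mathcal I}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Non-rectifiable Delone sets in elementary amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We prove that every finitely generated elementary amenable group that is not
virtually cyclic has a coarsely dense subset which is not biLipschitz
equivalent to the group. In particular this settles the solvable case of a
question of Dymarz and Navas. We also treat amenable wreath products and
generic Grigorchuk groups.

\section*{Introduction}

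A subset of a metric space is a \emph{Delone set} if the distances between its
points are bounded below and the whole space lies within bounded distance of
it. In a finitely generated group $\Gamma$ with a word metric, only the second
condition matters. A Delone set $\D\subset\Gamma$ is \emph{rectifiable} if
there is a biLipschitz bijection $\D\to\Gamma$.

By a theorem of Whyte \cite{W}, all Delone sets of a non-amenable group are
rectifiable, and it is elementary that the same holds for virtually cyclic
groups. On the other hand, the constructions of Burago--Kleiner \cite{BK} and
McMullen \cite{M} give non-rectifiable Delone sets in $\Z^d$ for $d\geq2$ (see
\cite{CN}). Dymarz and Navas \cite{DN} asked whether this is the general rule.

\medskip
\noindent{\bf Question.} Is there a non-rectifiable Delone set in every
finitely generated amenable group that is not virtually cyclic?
\medskip

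For groups of polynomial growth, a positive answer follows from the work of
Dymarz, Kelly, Li and Lukyanenko \cite{DKLL}. In exponential growth it was
obtained for lamplighter groups over $\Z$ \cite{D}, for Diestel--Leader groups
\cite{DPT}, and in \cite{DN} for lattices in $SOL$, for certain lattices in
$\R^{n+1}\rtimes\R^n$, and for the groups $BS(1,m)$. The proofs in exponential
growth start from a description of all quasi-isometries of the group
\cite{EFW,FM,P}. A recent preprint \cite{O} controls the height of
quasi-isometries of every polycyclic group, but nothing of this kind seems to
be available for general solvable groups.

Here we answer the Question for all elementary amenable groups, and we need no
description of their quasi-isometries. There are three ingredients. Suppose
that all Delone sets are rectifiable, and consider many of them that differ
only inside a F\o lner set $F$. By the pigeonhole principle, many are related
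to each other by biLipschitz maps that are \emph{the identity outside $F$}.
Second, such maps are much easier to control than general quasi-isometries: a
short averaging argument shows that they move most points a bounded distance
in an auxiliary pseudometric. Third, a count shows that maps with this property
can relate only a few of our Delone sets. Unbounded motion in the directions
that the pseudometric does not see is allowed throughout.

\subsection*{Outline} Section \ref{gen:sec} contains a Baire category
reduction, and Section \ref{crit:sec} a general criterion for the existence of
non-rectifiable Delone sets. We verify the criterion for groups acting by
similarities in Section \ref{sim:sec}, deduce the main theorem in Section
\ref{ea:sec}, and give further examples in Section \ref{wr:sec}. The results
are as follows.

\smallskip
{\bf Theorem \ref{ea:thm}} \emph{Every finitely generated elementary amenable
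group that is not virtually cyclic contains a non-rectifiable Delone set.}

\smallskip
This covers all solvable groups and all amenable linear groups. It also covers
lattices in abelian-by-abelian Lie groups with higher-dimensional boundaries,
a case raised at the end of \cite{DN}. For virtually nilpotent groups we simply
quote \cite{DKLL}. The next three theorems go beyond elementary amenable groups.

\smallskip
{\bf Theorem \ref{quot:thm}} \emph{Let $\Gamma$ be finitely generated and
amenable, with a normal subgroup $N$. Suppose that $\Gamma/N$ is elementary
amenable but not virtually nilpotent, or that $\Gamma/N$ is virtually nilpotent
and $N$ is not finitely generated. Then $\Gamma$ contains a non-rectifiable
Delone set.}

\smallskip
{\bf Theorem \ref{wr:thm}} \emph{A finitely generated amenable group that maps
onto a wreath product $A\wr Q$, with $A$ nontrivial and $Q$ infinite, contains
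a non-rectifiable Delone set.}

\smallskip
{\bf Theorem \ref{gri:thm}} \emph{For a comeager set of parameters $\omega$,
the Grigorchuk group $G_\omega$ is a torsion group of intermediate growth that
contains a non-rectifiable Delone set.}

\smallskip
In each case the Delone sets fall into continuum many biLipschitz classes, and
a non-rectifiable one can be obtained by deleting an arbitrarily sparse subset
(Proposition \ref{baire:prop}). We do not settle the Question for all amenable
groups; see the final remark.

\section{Generic Delone sets}\label{gen:sec}

Throughout, $\Gamma$ is an infinite group with a finite symmetric generating
set $S\not\ni1$. We write $d$ for the left-invariant word metric, $|x|=d(1,x)$,
and $B_r=\{x:|x|\le r\}$. For $E\subset\Gamma$, let $\partial_rE$ be the set of
$x$ such that $xB_r$ meets both $E$ and its complement. We use Whyte's
criterion \cite{W}: there is a bijection of bounded displacement between two
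Delone sets $\D,\D'\subset\Gamma$ if and only if there are $C,r$ with
\[
\big|\,|\D\cap E|-|\D'\cap E|\,\big|\le C|\partial_rE|
\quad\text{for all finite }E\subset\Gamma .
\]
Such a bijection is biLipschitz.

For $R\geq1$, let $\X_R\subset\{0,1\}^\Gamma$ be the compact space of all sets
$\Gamma\setminus Y$, where distinct points of $Y$ are more than $R$ apart. Each
member of $\X_R$ is $1$-dense, meaning that it meets every ball of radius $1$.

\begin{lemma}\label{sparse:lemma}
If all members of $\X_R$ are rectifiable, then so are all Delone sets in
$\Gamma$.
\end{lemma}

\begin{proof}
Let $Z$ be a maximal set of points more than $R$ apart, and let $m=|B_R|$.
There is a map $\Gamma\to Z$ of displacement at most $R$, whose fibers have at
most $m$ points.

Let $\D$ be a Delone set. Using the Voronoi cells of a sufficiently sparse net,
partition $\Gamma$ into cells of bounded diameter, each containing at least $m$
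points of $\D$. We can pass from $\Gamma$ to $\D$ in finitely many rounds,
deleting at most one point of each cell in each round. It suffices to show that
if $f:\D_0\to\Gamma$ is a biLipschitz bijection and a round deletes
$Y\subset\D_0$, then $\D_0\setminus Y$ is rectifiable.

Attach to each $y\in Y$ a set of $m$ points of $\D$ in its cell. Apply $f$ to
these points and then project to $Z$. Any $k$ points of $Y$ yield at least $k$
points of $Z$. By Hall's marriage theorem, there is a bijection of bounded
displacement from $f(Y)$ onto some $Y'\subset Z$. By Whyte's criterion, the
Delone set $f(\D_0\setminus Y)=\Gamma\setminus f(Y)$ is biLipschitz equivalent
to $\Gamma\setminus Y'$, which belongs to $\X_R$.
\end{proof}

For Euclidean spaces, continuum many classes were found by Magazinov
\cite{Ma}, and a genericity result for planar densities is due to Viera
\cite{V}. The following alternative holds in any group.

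\begin{proposition}\label{baire:prop}
For each $R\ge1$, exactly one of the following holds.
\begin{enumerate}
\item All Delone sets in $\Gamma$ are rectifiable, and for some $K_0$ every
member of $\X_R$ admits a $K_0$-biLipschitz bijection onto $\Gamma$.
\item The non-rectifiable sets are comeager in $\X_R$, and $\X_R$ meets
continuum many biLipschitz classes.
\end{enumerate}
\end{proposition}

\begin{proof}
Each point of a $1$-dense set begins an infinite sequence of distinct points of
the set with steps at most $3$. Shifting along this sequence removes the point
by a $7$-biLipschitz bijection. Passing through their union, we see that two
$1$-dense sets differing in $n$ points are $7^n$-biLipschitz equivalent.
Moreover, given a nonempty open subset of $\X_R$, any member of $\X_R$ can be
moved into it by changing a bounded number of points.

For $K\in\mathbb N$ and $x,y\in\Gamma$, consider the set of pairs
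$(\D,\D')\in\X_R^2$ admitting a $K$-biLipschitz bijection that sends $x$ to $y$.
It is closed, by a diagonal argument. Suppose that one of its sections, with
$\D'$ fixed, has nonempty interior. Then all members of $\X_R$, including
$\Gamma$, are equivalent to $\D'$ with a uniform constant. With Lemma
\ref{sparse:lemma} this gives (1). Otherwise all these closed sets and all
their sections are nowhere dense. Thus biLipschitz equivalence is a meager
relation with meager classes, and Mycielski's theorem \cite[19.1]{Ke} gives a
Cantor set of pairwise inequivalent members.
\end{proof}

In particular, if a finite-index subgroup of $\Gamma$ contains a
non-rectifiable Delone set, then so does $\Gamma$. Indeed, the subgroup then
contains two inequivalent Delone sets, and these are Delone in $\Gamma$.

\section{A criterion for non-rectifiability}\label{crit:sec}

\subsection{F\o lner sets and quasi-isometries}
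Let $\Gamma$ be amenable. Fix a sequence of finite sets $F$ with
$|\partial_rF|=o(|F|)$ for every $r$. We may take them connected in the Cayley
graph, since some component of a finite set has edge-boundary ratio no larger
than that of the set. The expressions ``large $F$'' and $o(|F|)$ refer to this
sequence.

A \emph{$K$-deformation supported in $F$} is a map $g:\Gamma\to\Gamma$ for
which there is a map $\bar g:\Gamma\to\Gamma$ such that $g$ and $\bar g$ are
$K$-Lipschitz, both are the identity outside $F$, and both compositions
$g\bar g$ and $\bar gg$ have displacement at most $K$. We write $gx$ for
$g(x)$. The fibers of $g$ have at most $|B_K|$ points.

We consider three properties of a left-invariant pseudometric $\varrho$ on
$\Gamma$.
\begin{itemize}
\item It is \emph{rigid} if for all $K$ and $\eps>0$ there is $r$ such that,
for large $F$, every $K$-deformation $g$ supported in $F$ satisfies
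\[ |\{x:\varrho(x,gx)>r\}|\le\eps|F|. \]
\item It is \emph{divisible} if for all $r$ and $\eps>0$ there is $\Delta$ with
the following property. For every $F$ there is a partition $\cP$ of $\Gamma$
into cells of $\varrho$-diameter at most $\Delta$ such that, for all but
$\eps|F|$ points $x\in F$, the cell $\cP(x)$ of $x$ contains the
$\varrho$-ball of radius $r$ about $x$.
\item It is \emph{thick} if for all $\Delta,M$ there are an integer $\ell\ge1$,
a sequence $w_0,w_1,\dots$ with $d(w_k,w_{k+1})\le\ell$, and a finite set
$\B\subset\Gamma$ with $|\B|\ge M\ell$, such that
\[ \varrho(w_kb,w_{k'}b')>\Delta
\quad\text{for distinct }(k,b),(k',b')\in\mathbb N\times\B. \]
\end{itemize}
If $\varrho$ is thick, then it is unbounded, and counting the points $w_kb$
shows that $|B_n|/n\to\infty$. The next lemma is a standard random
construction.

\begin{lemma}\label{div:lemma}
For any quotient $p:\Gamma\to Q$ with a word metric $d_Q$, the pseudometric
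$d_Q(p(x),p(y))$ is divisible. In particular $d$ is divisible.
\end{lemma}

\begin{proof}
Since $Q$ is amenable, there is a finite nonempty $E\subset Q$ with
$|\bigcap_uuE|\ge(1-\eps)|\bigcup_uuE|$, where $u$ ranges over the $r$-ball of
$Q$. Give the points of $Q$ independent uniform marks in $[0,1]$, and partition
the points $q\in Q$ according to which point of $qE$ has the smallest mark. The
cells have bounded diameter. The $r$-ball about $q$ lies in a single cell if
the smallest mark in $\bigcup_uquE$ belongs to $\bigcap_uquE$. This has
probability at least $1-\eps$. Pull the partition back to $\Gamma$ and average
over $x\in F$.
\end{proof}

\subsection{Tiling}\label{tiling:sec}
For the rest of this section, assume that $\varrho$ is rigid, divisible and
thick. Assume also, for a contradiction, that alternative (1) of Proposition
\ref{baire:prop} holds with $R=1$. Put $K=3K_0^2$.

Fix $\eps>0$, sufficiently small in terms of $K$ and $|S|$. In this section the
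constants in $O(\cdot)$ depend only on $K$ and $|S|$. A set is \emph{small} if
it has $O(\eps)|F|$ elements for large $F$. We make three choices in order,
none of which depends on $F$.
\begin{enumerate}
\item Take $r$ from rigidity for $(K,\eps)$, so large that $\varrho(1,s)\le r$
for $s\in S$. Take $\Delta_0$ from divisibility for $(r,\eps)$. Choose a finite
set $\Phi$ of at least $\eps^{-2}$ points at mutual $\varrho$-distances greater
than $\Delta_0$, and an integer $n_0\ge1$ with $\Phi\subset B_{n_0}$.
\item Take $r'\ge r$ bounding $\varrho(1,\cdot)$ on $B_{Kn_0}$, and take
$\Delta$ from divisibility for $(r',\eps)$. Take $\ell,(w_k),\B$ from thickness
for $(\Delta,1/\eps)$.
\item Take $L\ge Kn_0$ with $L\ge K|b|$ for all $b\in\B$. Apply divisibility of
$d$ with $(L,\eps)$. The resulting cells have bounded diameter, and hence at
most $m$ elements for some $m$.
\end{enumerate}
For a given $F$, let $\cP_0$, $\cP$ and $\cT$ be the partitions from (1), (2)
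and (3), respectively. A \emph{piece} is a set of the form $\cP(x)\cap\cT(x)$.
Let $\I$ be the set of pieces contained in $F\setminus\partial_KF$.

Call $x$ \emph{interior} if its $\varrho$-balls of radii $r$ and $r'$ lie in
$\cP_0(x)$ and $\cP(x)$ respectively, and
$xB_L\subset\cT(x)\subset F\setminus\partial_KF$. In that case the piece of $x$
belongs to $\I$ and contains $xB_{Kn_0}$. The set $U$ of non-interior points of
$F\cup\partial_LF$ is small.

{\bf Signs.} Give the cells of $\cP_0$ independent uniform signs, thus defining
$\sigma:\Gamma\to\{\pm1\}$. The points $x\phi$, $\phi\in\Phi$, lie in distinct
cells, so the absolute value of their average sign has expectation at most
$\eps$. We can therefore fix the signs so that
\[
\sum_{x\in F}\Big|\frac1{|\Phi|}\sum_{\phi\in\Phi}\sigma(x\phi)\Big|\le\eps|F|.
\]
Since $E\mathbin{\triangle}E\phi\subset\partial_{n_0}E$, it follows that
\begin{equation}\label{sign:eqn}
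\Big|\sum_{x\in E}\sigma(x)\Big|\le\eps|F|+|\partial_{n_0}E|
\qquad\text{for every }E\subset F.
\end{equation}

{\bf The Delone sets.} A \emph{labelling} is an element $\omega\in\{0,1\}^\I$.
We regard it as a function on $\Gamma$ that is constant on pieces and vanishes
on the pieces not in $\I$. It is constant on $xB_{Kn_0}$ whenever $x\notin U$.
Fix a maximal set $Z\subset\Gamma$ of pairwise non-adjacent points, and put
\[
\D_\omega=\Gamma\setminus\{x\in Z:\ \sigma(x)=1,\ \omega(x)=1\}\ \in\X_1 .
\]
Thus the density of $\D_\omega$ is constant where $\omega=0$, and oscillates
with $\sigma$ where $\omega=1$.

\subsection{Key lemmas}

\begin{lemma}\label{pigeon:lemma}
There is a set $\Omega$ of at least $2^{|\I|-o(|F|)}$ labellings with the
following property. For any $\omega,\omega'\in\Omega$ there is a
$K$-deformation $g$ supported in $F$ such that $g$ and $\bar g$ are at most
two-to-one, map $F$ into $F$, and restrict to mutually inverse bijections
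between $\D_\omega$ and $\D_{\omega'}$.
\end{lemma}

\begin{proof}
Every $\D_\omega$ contains $\partial_KF$ and $\Gamma\setminus F$. Fix
$x_0\in F\cap\partial_KF$ and $K_0$-biLipschitz bijections
$f_\omega:\D_\omega\to\Gamma$ with $f_\omega(x_0)=1$. Fix $s\in S$, and define
$\pi_\omega(x)=x$ for $x\in\D_\omega$ and $\pi_\omega(x)=xs$ otherwise. This is
a $3$-Lipschitz, at most two-to-one retraction onto $\D_\omega$ that maps $F$
into $F$.

We first count the restrictions of the maps $f_\omega$ to $\partial_KF$. Let
$n\ge K$, and let $\mathcal N\ni x_0$ be a maximal subset of $F$ whose points
are more than $2n$ apart. Then $|\mathcal N|\le(1+o(1))|F|/|B_n|$. As $F$ is
connected, we can list $\mathcal N\cup\partial_KF$, beginning with $x_0$, so
that each later point is within $5n$ of an earlier one. The maps
$f_\omega\pi_\omega$ are $K$-Lipschitz, so they have at most
$|B_{5Kn}|^{|\mathcal N|+|\partial_KF|}$ restrictions to this set. The
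logarithm of this number is at most $(O(n/|B_n|)+o(1))|F|$. Since
$n/|B_n|\to0$, there are $2^{o(|F|)}$ restrictions to $\partial_KF$. Let
$\Omega$ be a largest set of labellings with the same restriction.

The edges leaving $f_\omega(F\cap\D_\omega)$ are precisely those joining
$f_\omega(F\cap\partial_KF)$ to $f_\omega(\partial_KF\setminus F)$. A finite
set in an infinite connected graph is determined by its edge boundary. Hence
for $\omega,\omega'\in\Omega$, the map $f_{\omega'}^{-1}f_\omega$ sends
$F\cap\D_\omega$ onto $F\cap\D_{\omega'}$ and fixes $F\cap\partial_KF$
pointwise. Extend this restriction by the identity outside $F$ to a bijection
$h:\D_\omega\to\D_{\omega'}$. A geodesic leaving $F$ passes through
$F\cap\partial_KF$, so $h$ is still $K_0^2$-biLipschitz. Take $g=h\pi_\omega$
and $\bar g=h^{-1}\pi_{\omega'}$.
\end{proof}

In the next two lemmas, $\omega,\omega'$ and $g$ are as in Lemma
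\ref{pigeon:lemma}. The first says that $g$ can neither create nor erase the
oscillation of the density.

\begin{lemma}\label{label:lemma}
The set $\{x:\omega(x)\ne\omega'(gx)\}$ is small.
\end{lemma}

\begin{proof}
Consider the subsets of $F$
\[
E=\{x:\omega(x)=1,\ \omega'(gx)=0\},\qquad
E'=\{y:\omega(\bar gy)=1,\ \omega'(y)=0\}.
\]
As $E'\subset\D_{\omega'}$, the map $g$ is a bijection from $E\cap\D_\omega$
onto $E'$. We have $\partial_{n_0}E\subset U\cup g^{-1}(U)$ and
$\partial_{n_0}E'\subset U\cup\bar g^{-1}(U)$, so both boundaries are small. By
\eqref{sign:eqn}, the sums of $\sigma$ over $E$ and over $E'$ are $O(\eps)|F|$.

If $x$ is interior and $\varrho(x,gx)\le r$, then $\sigma(gx)=\sigma(x)$. By
rigidity, this equality holds outside a small set. Therefore
\[
|E\setminus\D_\omega|
=\sum_{E}\sigma-\sum_{E\cap\D_\omega}\sigma
=\sum_E\sigma-\sum_{E'}\sigma+O(\eps)|F|=O(\eps)|F|.
\]
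Now let $x\in E\setminus\partial_{n_0}E$ be interior, with $\sigma(x)=1$. Then
$xB_1$ lies in $E\cap\{\sigma=1\}$ and meets $Z$, so it meets
$E\setminus\D_\omega$. It follows that $E\cap\{\sigma=1\}$ is small. Since
$\sum_E\sigma=O(\eps)|F|$, the whole set $E$ is small.

By symmetry, $\{y:\omega'(y)=1,\ \omega(\bar gy)=0\}$ is small. If
$\omega(x)=0$ and $\omega'(gx)=1$, then $x\in\D_\omega$, so $\bar ggx=x$ and
$gx$ belongs to this last set. The lemma follows.
\end{proof}

We now use a single value of $g$ to predict many labels. For $x\in F$ and
$b\in\B$, the \emph{guess} of the pair $(x,b)$ is the value of $\omega'$ on
$\cP(xb)\cap\cT(gx)$, or $0$ if this set is empty. Once $\omega'$ is fixed, it
depends only on $x$, $b$ and $gx$. The pair is \emph{correct} if the piece of
$xb$ belongs to $\I$ and the guess equals $\omega(xb)$.

A set $\Sigma\subset F$ is \emph{anchored} if each of its points can be joined
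to $\Gamma\setminus F$ by a sequence with steps at most $\ell$, all of whose
terms but the last lie in $\Sigma$. It \emph{reads} a piece $I\in\I$ if there
is exactly one pair $(x,b)\in\Sigma\times\B$ with $xb\in I$. It reads $I$
\emph{correctly} if, in addition, that pair is correct.

\begin{lemma}\label{read:lemma}
There is $c>0$, independent of $F,\omega,\omega'$, such that for large $F$ some
anchored set $\Sigma$ with $|\Sigma|\ge c|F|$ reads at least
$\frac34|\Sigma||\B|$ pieces correctly.
\end{lemma}

\begin{proof}
Fix $b\in\B$. Suppose that $xb$ and $gx$ are interior and
$\varrho(xb,g(xb))\le r$. Since $d(gx,g(xb))\le L$, the point $g(xb)$ lies in
$\cP(xb)\cap\cT(gx)$. The guess is then $\omega'(g(xb))$. By rigidity and Lemma
\ref{label:lemma}, the pair $(x,b)$ is thus correct for all $x\in F$ outside a
small set. Altogether there are at least $(1-O(\eps))|F||\B|$ correct pairs.

Let $\theta=\eps/(2m|\B|)$ and take an integer $N\ge|F|/\eps$. Select each
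$y\in\Gamma$ independently with probability $\theta/N$. Let $k(y)$ be the least
$k\ge N$ with $yw_k\notin F$. The $w_k$ are distinct, so
$k(y)\le N+|F|\le2N$. The set
\[
\Sigma=F\cap\{yw_k:\ y\text{ is selected},\ 0\le k<k(y)\}
\]
is anchored, and $\mathbb E|\Sigma|\le(1+\eps)\theta|F|$.

Let $(x,b)$ be correct, let $I$ be the piece of $xb$, and let $0\le k<N$. Say
that $(x,b,k)$ \emph{succeeds} if $y=xw_k^{-1}$ is selected, and no $y'\neq y$
is selected for which $y'w_{k'}b'\in I$ for some $k'<2N$ and $b'\in\B$. There
are at most $2Nm|\B|$ such points $y'$, so success has probability at least
$(1-\eps)\theta/N$. By thickness, the points $yw_{k'}b'$ lie in distinct cells
of $\cP$. Hence success implies that $I$ is read correctly, and distinct
successful triples have distinct pieces.

The number $Y$ of pieces read correctly therefore satisfies
$\mathbb EY\ge(1-O(\eps))\theta|F||\B|$. As $\eps$ is small, some outcome has
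\[
Y-\tfrac34|\Sigma||\B|\ge\tfrac18\theta|F||\B|.
\]
Since $Y\le|\Sigma||\B|$, this outcome also has $|\Sigma|\ge\theta|F|/2$.
\end{proof}

\subsection{No $K$-biLipschitz maps}

\begin{theorem}\label{crit:thm}
A finitely generated amenable group with a rigid, divisible and thick
left-invariant pseudometric contains a non-rectifiable Delone set.
\end{theorem}

\begin{proof}
We complete the argument by contradiction begun in Section \ref{tiling:sec}.
Fix $\omega'\in\Omega$. To each $\omega\in\Omega$, attach the pair
$(\Sigma,g|_\Sigma)$ given by Lemmas \ref{pigeon:lemma} and \ref{read:lemma}.

Let us count the possible pairs with $|\Sigma|=n$. An anchored set is spanned
by a forest whose edges have length at most $\ell$ and whose roots lie in
$\partial_\ell F\setminus F$. Traversing the trees gives a walk from each point
of $\partial_\ell F\setminus F$, possibly of length zero, with $2n$ steps in
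total. There are at most $2^{2n+|\partial_\ell F|}$ choices for the lengths of
these walks. Each step has at most $|B_\ell|$ possibilities, and its image
under $g$ at most $|B_{K\ell}|$. Since $g$ fixes the roots, these data
determine $(\Sigma,g|_\Sigma)$. As $\ell\le\eps|\B|$, the number of pairs is at
most
\[
2^{2n+|\partial_\ell F|}\big(|B_\ell||B_{K\ell}|\big)^{2n}
\le 2^{|\partial_\ell F|}\,e^{O(\eps)n|\B|}.
\]

A given pair determines the pieces that are read, of which there are at most
$n|\B|$, and the guess for each of them. By Hoeffding's inequality, the
proportion of all labellings that agree with at least $\frac34n|\B|$ of these
guesses is at most $e^{-n|\B|/8}$. For small $\eps$ we obtain
\[
\frac{|\Omega|}{2^{|\I|}}\le
2^{|\partial_\ell F|}\sum_{n\ge c|F|}e^{-n|\B|/16}
\le e^{-c|F|/16+o(|F|)}.
\]
For large $F$ this contradicts Lemma \ref{pigeon:lemma}.
\end{proof}

\section{Groups acting by similarities}\label{sim:sec}

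Let $(X,\delta)$ be an ultrametric space or the Euclidean plane. Suppose that
$\Gamma$ acts on $X$ by similarities, and write $\lambda(x)$ for the ratio of
$x\in\Gamma$. We call the action \emph{focal} if some $\tau\in\Gamma$ with
$\lambda(\tau)<1$ fixes a point $o$ that is not fixed by all of $\Gamma$. The
action need not be faithful or discrete. For instance, the affine actions of
$BS(1,m)$, $m\ge2$, and of lattices in $SOL$ on $\R\subset\mathbb C$ are focal.

In this section $\Gamma$ is amenable and has a focal action. We use the
hyperbolic cone distance of Bonk and Schramm \cite{BS}:
\[
\varrho(x,y)=\log\frac{\delta(xo,yo)+\max(\lambda(x),\lambda(y))}
{\sqrt{\lambda(x)\lambda(y)}}.
\]
It is left-invariant. The triangle inequality follows from that of $\delta$ and
from $\max(a,b)\max(b,c)\ge b\max(a,c)$. In terms of
\[
u=\frac{\delta(xo,yo)}{\lambda(x)},\qquad v=\frac{\lambda(y)}{\lambda(x)},
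\]
we have $e^{\varrho(x,y)}=(u+\max(1,v))/\sqrt v$. So a bound on $\varrho(x,y)$
is the same as bounds on $u$, $v$ and $1/v$.

\subsection{Tiling}

\begin{lemma}\label{spread:lemma}
For every $M$ there are arbitrarily large finite sets $\B\subset\ker\lambda$
such that the points $bo$, $b\in\B$, are pairwise more than $M$ apart.
\end{lemma}

\begin{proof}
Choose $a\in\Gamma$ with $ao\ne o$, and let
$c=a^{-1}\tau a\tau^{-1}\in\ker\lambda$. The only fixed point of $\tau$ is $o$,
so $co\ne o$. Then
$\delta(o,\tau^{-k}c\tau^ko)=\lambda(\tau)^{-k}\delta(o,co)\to\infty$.
Thus the orbit of $o$ under $\ker\lambda$ is unbounded.
\end{proof}

\begin{lemma}\label{simtile:lemma}
The pseudometric $\varrho$ is divisible and thick.
\end{lemma}

\begin{proof}
Fix $r$ and $0<\eps<1$. If $\varrho(x,y)\le r$, then $u$ and $|\log v|$ are at
most $M=e^{2r}$. Put $H=6M/\eps$, and cut $\R$ into intervals of length $H$
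with a uniformly random offset. For each interval $J$, with right endpoint $j$,
choose a partition of $X$. In the ultrametric case use the closed balls of
radius $He^j$. In the plane use a grid of squares of side $He^j$ with a
uniformly random offset. Put $x$ and $y$ in the same cell if $\log\lambda(x)$
and $\log\lambda(y)$ lie in the same $J$, and $xo$ and $yo$ lie in the same set
of the partition for $J$. Within a cell, $|\log v|\le H$ and $u\le2He^H$. A
given $\varrho$-ball of radius $r$ meets two cells with probability at most
$2M/H+4M/H=\eps$. Averaging over $F$ proves divisibility.

For thickness, fix $\Delta$ and an integer $j$ with
$j|\log\lambda(\tau)|>2\Delta$. Take $w_k=\tau^{jk}$ and $\ell=j|\tau|$. Let
$\B$ be as in Lemma \ref{spread:lemma} with $M=e^\Delta$; it can be as large as
we like. If $k\ne k'$, then
$\varrho(w_kb,w_{k'}b')\ge\frac12j|\log\lambda(\tau)|>\Delta$. If $k=k'$ and
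$b\ne b'$, the distance is $\log(1+\delta(bo,b'o))>\Delta$.
\end{proof}

\subsection{Quasi-isometries}
Let $g$ be a $K$-deformation supported in $F$. Write $u(x)$ and $v(x)$ for the
quantities above with $y=gx$. Outside $F$ we have $u=0$ and $v=1$. In the
hyperbolic cone, the next lemma says that $gx$ is rarely far below $x$ or far
above it.

\begin{lemma}\label{rare:lemma}
For all $K,M$ and $\eps>0$ there is $\eta>0$ such that, for large $F$ and every
such $g$, each of the sets
\[
E_-=\{x:u(x)\le M,\ v(x)\le\eta\},\qquad
E_+=\{x:u(x)\le Mv(x),\ v(x)\ge1/\eta\}
\]
has at most $\eps|F|$ elements.
\end{lemma}

\begin{proof}
Take $\B\subset\ker\lambda$ with $|\B|\ge2/\eps$ and with the points $bo$ more
than $2M+1$ apart. Let $C>1$ bound $\delta(o,ao)$ for
$|a|\le K\operatorname{diam}\B$, and take $\eta\le1/C$. If $xb$ and $xb'$ both
lie in $E_-$, then
\[
\lambda(x)\,\delta(bo,b'o)\le2M\lambda(x)+\delta\big(g(xb)o,g(xb')o\big)
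\le(2M+C\eta)\lambda(x),
\]
so $b=b'$. Thus the sets $E_-b^{-1}$ are disjoint. As $E_-\subset F$, we get
$|\B||E_-|\le|F\B^{-1}|\le2|F|$ for large $F$, as required.

For $E_+$, let $C$ now bound $\delta(o,ao)$ and $\lambda(a)$ on $B_K$, and let
$\bar u,\bar v$ be the functions associated with $\bar g$. If $x\in E_+$, then
$d(x,\bar ggx)\le K$ gives
\[
\bar u(gx)\le\frac{u(x)+C}{v(x)}\le M+C,\qquad
\bar v(gx)\le\frac C{v(x)}\le C\eta .
\]
Apply the first part to $\bar g$, with $M+C$ and $\eps/|B_K|$, and decrease
$\eta$ accordingly.
\end{proof}

\begin{lemma}\label{rigid:lemma}
The pseudometric $\varrho$ is rigid.
\end{lemma}

\begin{proof}
Put $\mu=1/\lambda(\tau)>1$. Let $C\ge1$ bound $\delta(o,ao)$ and
$1/\lambda(a)$ for $|a|\le K|\tau|$. Since $x\tau o=xo$, we have
\[
u(x\tau)\ge\mu\big(u(x)-Cv(x)\big),\qquad v(x\tau)\ge v(x)/C .
\]
Fix $A>1$ so large that $\kappa=\mu(1-C/A)>1$, and let $q=\max(u,v)$. Then
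\[
q(x\tau)\ge\kappa\,q(x)\ \text{ if }u(x)\ge Av(x),\qquad
q(x\tau)\ge\frac{q(x)}{AC}\ \text{ if }u(x)<Av(x).
\]
For $R\ge1$, the function $\psi=\max(0,\log(q/R))$ is supported in $F$. Hence
\[
\sum_{x\in\Gamma}\big(\psi(x\tau)-\psi(x)\big)=0 .
\]
The terms with $q(x)\le R$ are nonnegative. Estimating the other terms by the
two inequalities above gives
\[
\log\kappa\cdot|\{q>R,\ u\ge Av\}|\le\log(AC)\cdot|\{q>R,\ u<Av\}| .
\]
On the set on the right we have $u<Av$ and $v>R/A$. By the estimate for $E_+$,
we can therefore choose $R$, depending only on $K$ and $\eps$, so that
$|\{q>R\}|\le\eps|F|/2$ for large $F$. By the estimate for $E_-$ with $M=R$,
there is $\eta>0$ with $|\{q\le R,\ v\le\eta\}|\le\eps|F|/2$. At all remaining
points $u\le R$ and $\eta<v\le R$, which bounds $\varrho(x,gx)$.
\end{proof}

Theorem \ref{crit:thm} and the remark after Proposition \ref{baire:prop} now
give the following.

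\begin{theorem}\label{sim:thm}
Let $\Gamma$ be finitely generated and amenable. If a finite-index subgroup of
$\Gamma$ has a focal action, then $\Gamma$ contains a non-rectifiable Delone
set.
\end{theorem}

\section{Elementary amenable groups}\label{ea:sec}

We now produce focal actions. For solvable groups they come from a theorem of
Groves; compare \cite[Proposition 3.7]{BFGS}.

\begin{lemma}\label{groves:lemma}
A finitely generated solvable group that is not virtually nilpotent has a
finite-index subgroup with a focal action.
\end{lemma}

\begin{proof}
By \cite{Gro}, in the form given in \cite[Theorem 1.6 and Section 5]{Bre}, a
finite-index subgroup maps onto a group of affine maps of a finitely generated
field $k$, and this image is not virtually nilpotent. Some multiplier is not a
root of unity, since otherwise the image would be virtually abelian. By Tits's
lemma \cite[Lemma 2.2]{Bre}, the field $k$ embeds in a local field in which
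this multiplier has absolute value different from $1$. We may take the local
field to be $\mathbb C$ or ultrametric. The corresponding affine map or its
inverse is a contraction. Its fixed point is not fixed by the whole image,
because the image is not abelian.
\end{proof}

\subsection{Infinitely generated kernels}
We use the theorem of Bieri, Neumann and Strebel \cite[Theorem B1]{BNS}, in the
form of \cite[Theorem A4.1]{St}. Let $G$ be finitely generated, and let
$N\supset[G,G]$ be a subgroup that is not finitely generated. Then there is a
nonzero homomorphism $\chi:G\to\R$, vanishing on $N$, such that $\{\chi\le0\}$
spans a disconnected subgraph of the Cayley graph of $G$. The space in the next
lemma is a version of the space of ends of Brown's tree \cite{Bro}.

\begin{lemma}\label{bns:lemma}
For such $G$ and $\chi$, there is a focal action of $G$ on an ultrametric space
$X$, with $\lambda=e^\chi$. Moreover, the group of automorphisms of $G$
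preserving $\chi$ acts on $X$ by biLipschitz maps, and conjugation by $a\in G$
acts in the same way as $a$.
\end{lemma}

\begin{proof}
Let $h(x,y)$ be the infimum, over all edge paths from $x$ to $y$, of the
maximum of $\chi$ on the vertices of the path. Then $h(x,x)=\chi(x)$, and
\[
h(x,z)\le\max(h(x,y),h(y,z)),\qquad h(ax,ay)=h(x,y)+\chi(a).
\]
Consider the sequences $(x_k)$ in $G$ with $h(x_k,x_l)\to-\infty$ as
$k,l\to\infty$. Put $\delta((x_k),(y_k))=\lim e^{h(x_k,y_k)}$, and identify
sequences at distance zero. This gives an ultrametric space $X$, on which left
multiplication by $a$ is a similarity of ratio $e^{\chi(a)}$. For any $a\in G$,
the sequences $(x_k)$ and $(x_ka)$ define the same point, because
$\chi(x_k)\to-\infty$.

Choose a generator $\tau$ with $\chi(\tau)<0$. It fixes the point $o=(\tau^k)$.
Suppose that $G$ fixes $o$, and let $\chi(x)\le0$. For large $k$ we have
$h(x\tau^k,\tau^k)<0$. Then $x$ is joined to $1$ inside $\{\chi\le0\}$ by way
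of $x\tau^k$ and $\tau^k$. This contradicts disconnectedness, so the action is
focal.

An automorphism $\alpha$ sends adjacent vertices to vertices at bounded
distance. If it preserves $\chi$, then
$h(\alpha(x),\alpha(y))\le h(x,y)+C_\alpha$ for some constant $C_\alpha$. So
$(x_k)\mapsto(\alpha(x_k))$ defines a Lipschitz map of $X$. Finally,
$(ax_ka^{-1})$ and $(ax_k)$ define the same point.
\end{proof}

This lets us pass from abelian to nilpotent quotients. For another treatment of
kernels of maps onto nilpotent groups, see \cite{Kl}.

\begin{lemma}\label{lcs:lemma}
If $\Gamma$ and $[\Gamma,\Gamma]$ are finitely generated, then so is every
normal subgroup of $\Gamma$ with nilpotent quotient.
\end{lemma}

\begin{proof}
Subgroups of finitely generated nilpotent groups are finitely generated, so it
suffices to treat the terms $\gamma_i$ of the lower central series. Suppose
that for some $i\ge2$ the group $G=\gamma_i$ is finitely generated and
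$\gamma_{i+1}$ is not. Take $\chi:G\to\R$ as above, vanishing on
$\gamma_{i+1}$. It is invariant under conjugation by $\Gamma$. By Lemma
\ref{bns:lemma}, the action of $G$ on $X$ extends to an action of $\Gamma$ by
biLipschitz maps.

Let $a\in\Gamma$ and $b\in\gamma_{i-1}$. The element $[a^n,b^n]\in G$ is
congruent to $[a,b]^{n^2}$ modulo $\gamma_{i+1}$, so it acts as a similarity of
ratio $e^{n^2\chi([a,b])}$. It is also a product of $4n$ factors
$a^{\pm1},b^{\pm1}$, so it is $C^n$-biLipschitz with $C$ independent of $n$.
Since $X$ has more than one point, $\chi([a,b])=0$. These commutators generate
$G$, so $\chi=0$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{ea:lemma}
Let $\Gamma$ be finitely generated, and suppose that no finite-index subgroup
of $\Gamma$ has a focal action. Then:
\begin{enumerate}
\item every normal subgroup with virtually nilpotent quotient is finitely
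generated;
\item every elementary amenable quotient of $\Gamma$ is virtually nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{bns:lemma}, every finite-index subgroup has a finitely generated
commutator subgroup. Lemma \ref{lcs:lemma} then gives (1).

The hypothesis passes to quotients, so for (2) we may assume that $\Gamma$ is
elementary amenable. We use the hierarchy of \cite[Lemma 3.1]{KLM}. The class
$\mathfrak X_0$ consists of the trivial group. A group belongs to
$\mathfrak X_{\beta+1}$ if it has a normal subgroup with finitely generated
virtually abelian quotient, all of whose finitely generated subgroups belong to
$\mathfrak X_\beta$. At limit ordinals one takes unions. Every elementary
amenable group belongs to one of these classes.

Let $\alpha$ be the least ordinal such that $\mathfrak X_\alpha$ contains a
normal subgroup $N$ of $\Gamma$ with virtually nilpotent quotient. We must show
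that $\alpha=0$. If not, then $\alpha=\beta+1$. Let $N_1$ be a normal subgroup
of $N$ as in the definition of $\mathfrak X_{\beta+1}$. By (1), $N$ is finitely
generated, so it has a characteristic subgroup $N_2$ of finite index whose
image in $N/N_1$ is abelian. The subgroup $N_3=[N_2,N_2]$ is normal in $\Gamma$
and contained in $N_1$. The quotient $\Gamma/N_3$ is virtually polycyclic, and
hence virtually nilpotent by Lemma \ref{groves:lemma}. By (1), $N_3$ is
finitely generated, so $N_3\in\mathfrak X_\beta$. This contradicts the choice
of $\alpha$.
\end{proof}

Combining Lemma \ref{ea:lemma} with Theorem \ref{sim:thm}, we obtain:

\begin{theorem}\label{quot:thm}
Let $\Gamma$ be finitely generated and amenable, with a normal subgroup $N$.
Suppose that $\Gamma/N$ is elementary amenable but not virtually nilpotent, or
that $\Gamma/N$ is virtually nilpotent and $N$ is not finitely generated. Then
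$\Gamma$ contains a non-rectifiable Delone set.
\end{theorem}

\begin{theorem}\label{ea:thm}
Every finitely generated elementary amenable group that is not virtually cyclic
contains a non-rectifiable Delone set.
\end{theorem}

\begin{proof}
By Theorem \ref{quot:thm} with $N$ trivial, only the virtually nilpotent case
remains. After passing to a finite-index subgroup, $\Gamma$ is a cocompact
lattice in a simply connected nilpotent Lie group $G$ of dimension at least
$2$. By \cite[Theorem 1.5]{DKLL}, such a group $G$ contains two Delone sets
that are not biLipschitz equivalent.

Suppose that all Delone sets in $\Gamma$ are rectifiable, and let $Y$ be a
Delone set in $G$. A nearest-point map $Y\to\Gamma$ has fibers of bounded size.
So $Y$ is biLipschitz equivalent to a Delone subset of
$\Gamma\times\{1,\dots,m\}$ for every large $m$. Choose such an $m$ that is the
index of a subgroup $\Gamma'$. Since $\Gamma'$ is rectifiable,
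$\Gamma\times\{1,\dots,m\}$ is biLipschitz equivalent to
$\Gamma'\times\{1,\dots,m\}$, and hence to $\Gamma$. Thus every such $Y$ is
biLipschitz equivalent to $\Gamma$, a contradiction.
\end{proof}

\section{Wreath products and Grigorchuk groups}\label{wr:sec}

\subsection{Wreath products}
Suppose that the amenable group $\Gamma$ maps onto
$A\wr Q=(\bigoplus_QA)\rtimes Q$, where $A\ne1$. Write $(c(x),p(x))$ for the
image of $x$, so that $c(x)$ is the lamp configuration and $p(x)$ is the
position. We may assume that $S$ contains an element $a$ that maps to a single
nontrivial lamp at the identity, with $p(a)=1$. We may also assume that $S$
contains a symmetric set $S_0$ mapping bijectively onto a generating set of the
subgroup $Q$. Let $d_Q$ be the word metric defined by $p(S)$, and put
$\varrho(x,y)=d_Q(p(x),p(y))$.

The proof of rigidity below adapts the transience argument used by Kaimanovich
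and Vershik \cite{KV} for random walks on these groups.

\begin{lemma}\label{wr:lemma}
If $Q$ is not virtually nilpotent, then $\varrho$ is rigid, divisible and
thick.
\end{lemma}

\begin{proof}
Divisibility is Lemma \ref{div:lemma}. By Gromov's theorem, the volume $V(n)$
of the $n$-ball of $Q$ is at least a constant times $n^3$. For thickness, take
$n>\Delta$ and $\ell=3n$. Lift a geodesic ray of $Q$ edge by edge, and let
$w_k$ be its point at time $k\ell$. Let $\B$ lift a maximal set of points more
than $\Delta$ apart in the $n$-ball of $Q$. The points $w_kb$ are more than
$\Delta$ apart for $\varrho$, and $|\B|\ge V(n)/V(\Delta)\ge M\ell$ for large
$n$.

For rigidity, let $g$ be a $K$-deformation supported in $F$. Choose $C$ such
that, whenever $d(x,y)\le K$, the configurations $c(x)$ and $c(y)$ agree
outside the $C$-ball about $p(x)$. For $r>C$, let
\[
E=\{x:\ \varrho(x,gx)>r,\ \text{and $c(x)$ and $c(gx)$ differ at }p(x)\}
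\subset F.
\]
If $\varrho(x,gx)>r+K$, then $c(gx)$ and $c(g(xa))$ agree at $p(x)$, whereas
$c(x)$ and $c(xa)$ do not. Hence $x$ or $xa$ lies in $E$. It therefore suffices
to bound $|E|$.

Let $(X_k)$ be the random walk from $1$ with uniform steps in $S_0$. By
Varopoulos's estimate \cite[Chapter VI]{VSC}, the growth bound on $Q$ gives
\[
\sup_{q\in Q}\mathbb P\big(p(X_k)=q\big)\le C'k^{-3/2}\qquad(k\ge1).
\]
Fix $x\in E$. We have $c(xX_k)=c(x)$ for all $k$, and almost surely $xX_k$
leaves $F$. When it does, $c(g(xX_k))=c(x)$. So the lamp of $c(g(xX_k))$ at
$p(x)$ must change at some step up to the exit. Thus almost surely there is $k$
with
\[
xX_k\in F\qquad\text{and}\qquad\varrho\big(x,g(xX_k)\big)\le C .
\]
Such a $k$ satisfies $r<\varrho(x,gx)\le C+Kk$. Summing over $x$ and
substituting $y=xX_k$, we find
\[
|E|\le\sum_{k>(r-C)/K}\ \sum_{y\in F}
\mathbb P\big(\varrho(yX_k^{-1},gy)\le C\big)
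\le|F|\,V(C)\sum_{k>(r-C)/K}C'k^{-3/2}.
\]
For large $r$ this is at most $\eps|F|/2$.
\end{proof}

\begin{theorem}\label{wr:thm}
A finitely generated amenable group that maps onto a wreath product $A\wr Q$,
with $A$ nontrivial and $Q$ infinite, contains a non-rectifiable Delone set.
\end{theorem}

\begin{proof}
If $Q$ is not virtually nilpotent, apply Lemma \ref{wr:lemma} and Theorem
\ref{crit:thm}. Otherwise apply Theorem \ref{quot:thm} to $N=\ker p$. This
group maps onto $\bigoplus_QA$, so it is not finitely generated.
\end{proof}

\subsection{Grigorchuk groups}
Recall that two marked groups are close if their labelled Cayley graphs agree
on a large ball.

\begin{lemma}\label{marked:lemma}
In the space of infinite marked groups with a given number of generators, those
that contain a non-rectifiable Delone set form a $G_\delta$ subset.
\end{lemma}

\begin{proof}
For $K\in\mathbb N$, let $\mathcal U_K$ be the set of groups in which some
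$\D\in\X_1$ admits no $K$-biLipschitz bijection onto the group. By Proposition
\ref{baire:prop}, the set in question is $\bigcap_K\mathcal U_K$. We show that
$\mathcal U_K$ is open.

Let $\D$ witness that $\Gamma\in\mathcal U_K$, and translate it so that
$1\in\D$. By a diagonal argument, there is $n$ such that no $K$-biLipschitz map
$\D\cap B_n\to\Gamma$ fixing $1$ has image containing $B_{n/K}$. This property
depends only on a ball of finite radius in the Cayley graph. In every
sufficiently close marked group, deleting the points that correspond to
$B_n\setminus\D$ therefore gives a witness.
\end{proof}

Grigorchuk \cite{Gri} constructed a continuous family of infinite marked groups
$G_\omega$, indexed by $\omega\in\{0,1,2\}^{\mathbb N}$. If every symbol occurs
infinitely often in $\omega$, then $G_\omega$ is a torsion group of
intermediate growth. If $\omega$ is eventually constant, then $G_\omega$,
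defined by continuity as in \cite[\S6]{Gri}, is virtually metabelian of
exponential growth.

\begin{theorem}\label{gri:thm}
For a comeager set of parameters $\omega$, the Grigorchuk group $G_\omega$ is a
torsion group of intermediate growth that contains a non-rectifiable Delone
set.
\end{theorem}

\begin{proof}
By Lemma \ref{marked:lemma}, the parameters for which $G_\omega$ contains a
non-rectifiable Delone set form a $G_\delta$ set. By Theorem \ref{ea:thm}, this
set contains the eventually constant sequences, so it is dense. The sequences
in which every symbol occurs infinitely often are also comeager.
\end{proof}

{\bf Remark.} We have not answered the Question for arbitrary amenable groups.
For instance, our results say nothing about the first Grigorchuk group or about
any particular simple amenable group. The missing step is rigidity. The word
metric of an amenable group of superlinear growth is always divisible and
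thick, by Lemma \ref{div:lemma} and the first paragraph of the proof of Lemma
\ref{wr:lemma}. The same holds for the pullback of the word metric of any
quotient that is not virtually cyclic. By Theorem \ref{crit:thm}, in a
counterexample to the Question none of these pseudometrics could be rigid. This
failure does occur in $\Z^2$, where the argument of \cite{BK,M} is needed
instead.

\begin{thebibliography}{DKLL}

\bibitem[BFGS]{BFGS} S. Balasubramanya, F. Fournier-Facio, A. Genevois and
A. Sisto, \emph{Property (NL) for group actions on hyperbolic spaces},
arXiv:2212.14292.

\bibitem[BNS]{BNS} R. Bieri, W. D. Neumann and R. Strebel, \emph{A geometric
invariant of discrete groups}, Invent. Math. 90 (1987), 451--477.

\bibitem[BS]{BS} M. Bonk and O. Schramm, \emph{Embeddings of Gromov hyperbolic
spaces}, Geom. Funct. Anal. 10 (2000), 266--306.

\bibitem[Bre]{Bre} E. Breuillard, \emph{On uniform exponential growth for
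solvable groups}, Pure Appl. Math. Q. 3 (2007); arXiv:math/0602076.

\bibitem[Bro]{Bro} K. S. Brown, \emph{Trees, valuations, and the
Bieri--Neumann--Strebel invariant}, Invent. Math. 90 (1987), 479--504.

\bibitem[BK]{BK} D. Burago and B. Kleiner, \emph{Separated nets in Euclidean
space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. 8 (1998),
273--282.

\bibitem[CN]{CN} M. I. Cortez and A. Navas, \emph{Some examples of repetitive,
non-rectifiable Delone sets}, Geom. Topol. 20 (2016), 1909--1939.

\bibitem[D]{D} T. Dymarz, \emph{Bilipschitz equivalence is not equivalent to
quasi-isometric equivalence for finitely generated groups}, Duke Math. J. 154
(2010), 509--526.

\bibitem[DKLL]{DKLL} T. Dymarz, M. Kelly, S. Li and A. Lukyanenko,
\emph{Separated nets in nilpotent groups}, Indiana Univ. Math. J. 67 (2018);
numbering as in arXiv:1608.08572.

\bibitem[DN]{DN} T. Dymarz and A. Navas, \emph{Non-rectifiable Delone sets in
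SOL and other solvable groups}, arXiv:1508.03218.

\bibitem[DPT]{DPT} T. Dymarz, I. Peng and J. Taback, \emph{Bilipschitz versus
quasi-isometric equivalence for higher rank lamplighter groups}, Pacific J.
Math. 278 (2015).

\bibitem[EFW]{EFW} A. Eskin, D. Fisher and K. Whyte, \emph{Coarse
differentiation of quasi-isometries I, II}, Ann. of Math. 176 (2012) and 177
(2013).

\bibitem[FM]{FM} B. Farb and L. Mosher, \emph{A rigidity theorem for the
solvable Baumslag--Solitar groups}, Invent. Math. 131 (1998), 419--451.

\bibitem[Gri]{Gri} R. I. Grigorchuk, \emph{Degrees of growth of finitely
generated groups, and the theory of invariant means}, Math. USSR-Izv. 25
(1985), 259--300.

\bibitem[Gro]{Gro} J. R. J. Groves, \emph{Soluble groups with every proper
quotient polycyclic}, Illinois J. Math. 22 (1978), 90--95.

\bibitem[KV]{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on
discrete groups: boundary and entropy}, Ann. Probab. 11 (1983), 457--490.

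\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical descriptive set theory},
Springer, 1995.

\bibitem[Kl]{Kl} K. Klinge, \emph{Sigma invariants for partial orders on
nilpotent groups}, arXiv:2311.00620.

\bibitem[KLM]{KLM} P. H. Kropholler, P. A. Linnell and J. A. Moody,
\emph{Applications of a new $K$-theoretic theorem to soluble group rings},
Proc. Amer. Math. Soc. 104 (1988), 675--684.

\bibitem[Ma]{Ma} A. N. Magazinov, \emph{The family of bi-Lipschitz classes of
Delone sets in Euclidean space has the cardinality of the continuum}, Proc.
Steklov Inst. Math. 275 (2011).

\bibitem[M]{M} C. T. McMullen, \emph{Lipschitz maps and nets in Euclidean
space}, Geom. Funct. Anal. 8 (1998), 304--314.

\bibitem[O]{O} OpenAI, \emph{Quasi-isometric recognition of virtually
polycyclic groups}, preprint, 2026, github.com/openai/math.

\bibitem[P]{P} I. Peng, \emph{Coarse differentiation and quasi-isometries of a
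class of solvable Lie groups I, II}, Geom. Topol. 15 (2011).

\bibitem[St]{St} R. Strebel, \emph{Notes on the Sigma invariants},
arXiv:1204.0214.

\bibitem[VSC]{VSC} N. Varopoulos, L. Saloff-Coste and T. Coulhon,
\emph{Analysis and geometry on groups}, Cambridge Univ. Press, 1992.

\bibitem[V]{V} R. Viera, \emph{Densities non-realizable as the Jacobian of a
2-dimensional bi-Lipschitz map are generic}, arXiv:1603.07310.

\bibitem[W]{W} K. Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the
von Neumann conjecture}, Duke Math. J. 99 (1999), 93--112.

\end{thebibliography}

\end{document}
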